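# Second-Order Γ-Limits of Convex Functions: Alexandrov's Theorem in Every Separable Banach Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every proper lower semicontinuous convex function on a separable Banach space is twice epi-differentiable at a norm dense set of points of the graph of its subdifferential. At these points the second-order difference quotients Γ-converge to a closed quadratic form, their conjugates Γ-converge in the weak* topology, and the difference quotients of the subdifferential converge graphically to a linear relation. This extends Kato's theorem for Hilbert spaces, with no assumption of reflexivity, smoothness or coercivity. In the interior of the domain, the points can be chosen to be points of Gâteaux differentiability with a densely defined second derivative. Among weakly compactly generated spaces, the theorem holds exactly in the separable ones. As an application, we differentiate the solution map of convex problems posed in dual spaces.

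## 1. Introduction

The convergence of convex functions can be read from the functions, from their conjugates, or from their subdifferentials. This principle goes back to Wijsman [19] in finite dimensions, and to Mosco [13] and Attouch [2] in reflexive spaces. Following Fitzpatrick and Lewis [9], Correa, Pérez-Aros and Santander [5] recently established it for Γ-convergence in weakly compactly generated (WCG) spaces, under equicoercivity of the conjugates.

One of the main uses of the principle is the theory of second derivatives. Given a convex function $f$ and $p\in\partial f(x)$, consider
$$\Delta_t(h):=\frac{f(x+th)-f(x)-t\langle p,h\rangle}{t^2},\qquad t>0. \tag{1.1}$$
The conjugate of $\Delta_t$ is the corresponding quotient of $f^*$, and the graph of $\partial\Delta_t$ is $(\partial f-(x,p))/t$. Duality theorems therefore relate the second derivative of $f$, the second derivative of $f^*$ and the first derivative of $\partial f$; see Rockafellar [17] and Do [6]. They do not say whether these derivatives exist at any point.

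In finite dimensions, existence is given by Alexandrov's theorem [1] and its forms for subdifferentials [12, 16]. In Hilbert spaces it is due to Kato [10] (see also [3]).

**Theorem 1.1.** *Let $f$ be a proper lower semicontinuous convex function on a separable Hilbert space. For a dense set of pairs $(x,p)\in\partial f$, the quotients $\Delta_t$ Mosco-converge to a closed quadratic form as $t\downarrow0$.*

The proof differentiates the resolvent $(I+\partial f)^{-1}$, which is Lipschitz because of the Hilbert structure. This tool is unavailable even in $L^r$ for $r\neq2$.

Pointwise convergence of (1.1) was studied by Borwein and Noll [3] and by Matoušková and Zajíček [11]. Very recently, Wang [18] obtained dense second-order differentiability of continuous convex functions, in the classical sense, on certain infinite-dimensional spaces. No pointwise statement can hold in all separable spaces, as the norm of $\ell_1$ shows (Example 5.3).

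## 2. The contribution

We prove that the conclusion of Theorem 1.1, with Γ-convergence in place of Mosco convergence, holds in **every** separable Banach space. If the dual is separable, Mosco convergence is retained. To the best of our knowledge, the statement for all lower semicontinuous convex functions was not known in any space that is not isomorphic to a Hilbert space.

At the points we construct, all three convergences considered in [5] take place, although the conjugates $\Delta_t^*$ need not be equicoercive. The duality theorem of [5] enters the proof through Lipschitz envelopes.

The proof uses neither a measure nor a renorming. We bound $f$ from above by finite-dimensional quadratic forms and choose points at which these bounds are almost optimal, in the spirit of Ekeland [7] and Preiss [15]. There are two new ingredients:

- a second-order version of the Brøndsted–Rockafellar theorem [4];
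- an improvement lemma with dimension-free constants, modelled on the barrier proof of Hopf's strong maximum principle.

## 3. Outline of the manuscript

Section 4 fixes notation. Section 5 states the main results and gives examples, and Section 6 contains applications. Section 7 collects auxiliary results, including the second-order Brøndsted–Rockafellar theorem. Sections 8 and 9 prove Theorems 5.1 and 5.2.

## 4. Mathematical preliminaries

### 4.1. Notation and basic definitions

Throughout, $X$ is a real Banach space, with closed unit ball $\mathbb B$ and dual ball $\mathbb B^*$. We write $\operatorname{Conv}(X)$ for the proper lower semicontinuous convex functions on $X$, $\delta_C$ for the indicator of a set $C$, and $\square$ for inf-convolution. The subdifferential $\partial f$ is identified with its graph in $X\times X^*$. Conjugates of functions on $X^*$ are taken on $X$. In a Euclidean space, $|\cdot|$ is the norm and $B(s,r)$ is the closed ball.

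A *quadratic form* is a function $q$ with values in $[0,\infty]$ whose domain is a linear subspace, on which $q(h)=\frac12b(h,h)$ for a symmetric bilinear form $b$. It is *closed* if it is lower semicontinuous. Conjugation preserves the parallelogram identity, so the conjugate of a quadratic form is a quadratic form. We have $\xi\in\partial q(h)$ exactly when $h\in\operatorname{dom}q$ and $\xi=b(h,\cdot)$ on $\operatorname{dom}q$. Thus $\partial q$ is a linear relation.

### 4.2. Limits of functions and operators

For a topology $\mathcal T$, we write $g=\Gamma(\mathcal T)\text{-}\lim g_n$ if two conditions hold:

- $g(z)\le\liminf g_n(z_n)$ whenever $z_n\to z$ in $\mathcal T$;
- each $z$ has a *recovery sequence* $z_n\to z$ with $g_n(z_n)\to g(z)$.

The norm topology is omitted from the notation. Mosco convergence is Γ-convergence in norm together with the first condition for the weak topology.

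We say that $\partial g_n$ *converges graphically* to $\partial g$ if each point of $\partial g$ is a limit of points of $\partial g_n$, and each limit of such points along a subsequence belongs to $\partial g$.

We use the following separable case of [5, Corollary 5.8].

**Theorem 4.1.** *Let $X$ be separable and $m>0$. If $m$-Lipschitz convex functions $g_n:X\to\mathbb R$ converge pointwise to $g$, then $g^*=\Gamma(w^*)\text{-}\lim g_n^*$.*

The infima defining the Γ-limits in [5] are attained here, since $m\mathbb B^*$ is weak* metrizable.

## 5. Second-order limits of convex functions and subdifferentials

Let $f\in\operatorname{Conv}(X)$. We call $(x,p)\in\partial f$ an *Alexandrov point* of $f$ if there is a closed quadratic form $q$ on $X$ such that, for every sequence $t_n\downarrow0$:

**(a)** $q^*=\Gamma(w^*)\text{-}\lim\Delta_{t_n}^*$;

**(b)** $(\partial f-(x,p))/t_n$ converges graphically to $\partial q$ in the topology $\|\cdot\|\times w^*$;

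**(c)** $q=\Gamma\text{-}\lim\Delta_{t_n}$.

**Theorem 5.1.** *Let $X$ be a separable Banach space and $f\in\operatorname{Conv}(X)$. The Alexandrov points of $f$ are dense in $\partial f$ for the product of the norm topologies.*

*If $X^*$ is separable, the points can be chosen so that, in addition, the recovery sequences in* (a) *converge in norm,* (b) *also holds for the product of the norm topologies, and the convergence in* (c) *is Mosco convergence.*

As in Theorem 1.1, the domain of $q$ may be small: at the point $(0,0)$ of the graph of $\partial|\cdot|$ one has $q=\delta_{\{0\}}$. In the interior of the domain of $f$ this can be avoided.

**Theorem 5.2.** *Let $X$ be separable and $f\in\operatorname{Conv}(X)$. There is a dense set of points $x\in\operatorname{int}\operatorname{dom}f$ at which $f$ is Gâteaux differentiable, $(x,\nabla f(x))$ is an Alexandrov point, and $\operatorname{dom}q$ is dense in $X$.*

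The next two examples show that Γ-convergence and separability are both essential.

**Example 5.3.** Let $f$ be the norm of $\ell_1$. If no coordinate of $x$ vanishes, then $\Delta_t(h)=0$ for finitely supported $h$ and small $t$. Hence $\Delta_t$ Γ-converges to $0$.

However, the quotients are not pointwise bounded at any $(x,p)\in\partial f$. Choose $k_1<k_2<\cdots$ with $|x_{k_j}|\le8^{-j}$, and put $h=\sum_j2^{-j}e_{k_j}$ and $t_j=2\cdot4^{-j}$. The coordinate $k_j$ alone gives $\Delta_{t_j}(h)+\Delta_{t_j}(-h)\ge2^{j-1}$.

**Example 5.4.** Let $X$ be WCG and nonseparable. It has an uncountable Markushevich basis $(x_\gamma,x_\gamma^*)$ with $\{x_\gamma\}_\gamma\cup\{0\}$ weakly compact [8, Chapter 13]. Let $f$ be the indicator of $\{x:\langle x_\gamma^*,x\rangle\ge0\text{ for all }\gamma\}$, and let $(x,p)\in\partial f$.

For all but countably many $\gamma$ we have $\langle x_\gamma^*,x\rangle=\langle p,x_\gamma\rangle=0$. For such $\gamma$, $\Delta_t(x_\gamma)=0$, while $\Delta_t=\infty$ on the open half-space $\{x_\gamma^*<0\}$. A Γ-limit therefore vanishes at $x_\gamma$ and is infinite at $-x_\gamma$, so it is not a quadratic form.

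**Corollary 5.5.** *A WCG space $X$ is separable if and only if every $f\in\operatorname{Conv}(X)$ has an Alexandrov point.*

## 6. Application to convex minimization problems

Spaces such as $L^\infty(\Omega)$, $BV(\Omega)$ and the Radon measures on $\Omega$, for $\Omega\subset\mathbb R^d$ open, are duals of separable spaces. The following result applies to problems posed in any of them.

**Corollary 6.1.** *Let $X$ be separable. Let $J:X^*\to\mathbb R\cup\{\infty\}$ be proper, convex and weak\* lower semicontinuous, with $J(\xi)/\|\xi\|\to\infty$ as $\|\xi\|\to\infty$. Put $\mathcal S(x)=\operatorname{argmin}(J-\langle\cdot,x\rangle)$.*

*For a dense set of $x\in X$, the set $\mathcal S(x)$ is a singleton $\{p\}$, and $(\operatorname{gph}\mathcal S-(x,p))/t$ converges graphically in $\|\cdot\|\times w^*$ to a densely defined, symmetric, positive linear operator $D$. Moreover, for $h\in\operatorname{dom}D$, $Dh$ is the unique minimizer of $J''-\langle\cdot,h\rangle$, where $J''$ is the weak\* Γ-limit of the second-order quotients of $J$ at $(p,x)$.*

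*Proof.* The function $f=J^*$ is finite and continuous, and $\mathcal S=\partial f$. Apply Theorem 5.2, and set $J''=q^*$ and $D=\partial q$. Since $\operatorname{dom}q$ is dense, $D$ is single-valued. Its domain is dense in $\operatorname{dom}q$ by the Brøndsted–Rockafellar theorem. ∎

Applying Theorem 5.1 to an indicator gives a second-order complement to the Bishop–Phelps theorem. Compare the generalized second fundamental form of Noll [14].

**Corollary 6.2.** *Let $C$ be a closed convex subset of a separable Banach space. For a norm dense set of pairs $(x,p)$ with $x\in C$ and $p$ normal to $C$ at $x$, the functions $\delta_{(C-x)/t}-p/t$ Γ-converge to a closed quadratic form.*

## 7. Some preliminary results

### 7.1. Recentering

Let $U=(u_i)$ be a countable family in $X$ with $\operatorname{tr}U:=\sum\|u_i\|^2<\infty$. Define
$$N_U(h)=\inf\Big\{\tfrac12\sum a_i^2:h=\sum a_iu_i\Big\},\quad \rho_U(\xi)=\tfrac12\sum\langle\xi,u_i\rangle^2,\quad R_U\xi=\sum\langle\xi,u_i\rangle u_i .$$
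The operator $a\mapsto\sum a_iu_i$ is compact on $\ell_2$, so $N_U$ has compact sublevel sets. We have $N_U^*=\rho_U$, and $\rho_U$ is weak* continuous on bounded sets. Also $\|R_U\|\le\operatorname{tr}U$ and $N_\emptyset=\delta_{\{0\}}$. Unions of families are always concatenations.

For $\psi\in\operatorname{Conv}(X)$, $y\in X$ and $\xi\in X^*$, put
$$\psi[y,\xi,U]:=\big(\psi(y+\cdot)+\psi^*(\xi)-\langle\xi,y+\cdot\rangle\big)\,\square\,N_U .$$
This function is nonnegative, and the infimum defining it is attained. It vanishes at $0$ if and only if $(y,\xi)\in\partial\psi$. Finally, write $\psi^t(h)=\psi(th)/t^2$.

**Lemma 7.1.** *If $\psi^*(\xi)<\infty$, then $\psi[y,\xi,U]\in\operatorname{Conv}(X)$ and*
$$\psi[y,\xi,U][y',\xi',U']=\psi[y+y'-R_U\xi',\ \xi+\xi',\ U\cup U']. \tag{7.1}$$
*Moreover, $\psi^t[y,\xi,U]=(\psi[ty,t\xi,U])^t$. If $y_k\to y$, $\xi_k\overset{*}{\rightharpoonup}\xi$ and $U_k\subset U$, then pointwise*
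$$\psi[y,\xi,U]\le\liminf_k\psi[y_k,\xi_k,U_k]. \tag{7.2}$$

*Proof.* Lower semicontinuity follows from the compactness of the sublevel sets of $N_U$. The conjugate of $\psi[y,\xi,U]$ is
$$\zeta\mapsto\psi^*(\xi+\zeta)-\psi^*(\xi)-\langle\zeta,y\rangle+\rho_U(\zeta),$$
which gives (7.1). The scaling identity is a change of variables.

For (7.2), use $N_U\le N_{U_k}$, the compactness of the sublevel sets of $N_U$, and the sequential $\|\cdot\|\times w^*$ lower semicontinuity of $(y,\xi)\mapsto\psi(y)+\psi^*(\xi)-\langle\xi,y\rangle$. ∎

**Lemma 7.2.** *Let $0\le\psi\in\operatorname{Conv}(X)$, $\Lambda>0$, $G=\psi\,\square\,\Lambda\|\cdot\|$ and $\xi\in\partial G(y)$. Then $\|\xi\|\le\Lambda$, and $\psi_1:=\psi[y,\xi,\emptyset]$ is given by*
$$\psi_1(h)=\psi(y+h)-G(y)-\langle\xi,h\rangle .$$
*For every $h\in X$ and $\delta>0$ there is $u\in X$ with*
$$\Lambda\|u\|\le G(y+h)+\delta,\qquad \psi_1(h+u)\le G(y+h)-G(y)-\langle\xi,h\rangle+\delta .$$

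*Proof.* The function $G$ is $\Lambda$-Lipschitz, so $\|\xi\|\le\Lambda$ and $\psi^*(\xi)=G^*(\xi)=\langle\xi,y\rangle-G(y)$. Choose $u$ with $\psi(y+h+u)+\Lambda\|u\|\le G(y+h)+\delta$, and use $-\langle\xi,u\rangle\le\Lambda\|u\|$. ∎

### 7.2. A second-order Brøndsted–Rockafellar theorem

The next lemma absorbs small displacements into a family $U$.

**Lemma 7.3.** *Let $\psi\in\operatorname{Conv}(X)$, let $L:\mathbb R^n\to X$ be linear, and let $W\subset\mathbb R^n$, $a\in[1,2]$ and $\delta,\mu,r>0$. Suppose that for each $s\in W$ there is $u(s)\in\mu\mathbb B$, equal to $0$ if $|s|>r$, such that*
$$\psi(Ls+u(s))\le\tfrac a2|s|^2+\delta .$$
*Then there is a finite family $U$ with $\operatorname{tr}U\le C_n(1+r/\sqrt\delta)^n\mu^2/\delta$ such that*
$$(\psi\,\square\,N_U)(Ls)\le\tfrac a2|s|^2+3\delta\qquad\text{whenever }B(s,\sqrt\delta)\subset W.$$

*Proof.* Let $Z=W\cap\sqrt{\delta/n}\,\mathbb Z^n$. Let $U$ consist of the vectors $u(z)/\sqrt{2\delta}$ with $z\in Z$ and $|z|\le r$. The bound on $\operatorname{tr}U$ follows by counting these points. Since $N_U(-u(z))\le\delta$, we have $(\psi\,\square\,N_U)(Lz)\le\frac a2|z|^2+2\delta$ for every $z\in Z$.

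If $B(s,\sqrt\delta)\subset W$, then $s$ is a convex combination $\sum\lambda_iz_i$ of points of $Z$ with $|z_i-s|\le\sqrt\delta$. Hence $\sum\lambda_i|z_i|^2\le|s|^2+\delta$, and convexity concludes the proof. ∎

**Proposition 7.4.** *Given $n\ge1$, $M\ge1$ and $\varepsilon\in(0,1)$, there is $\delta>0$ with the following property.*

*Let $0\le\psi\in\operatorname{Conv}(X)$, let $L:\mathbb R^n\to X$ be linear with $\|L\|\le M$, and let $W$ be compact and convex with $B(0,\varepsilon)\subset W\subset B(0,M)$. Suppose that for each $s\in W$ there is $u\in\delta\mathbb B$ with $\psi(Ls+u)\le\frac12|s|^2+\delta$.*

*Then there are $y,\xi,U$ with $\|y\|,\|\xi\|,\operatorname{tr}U\le\varepsilon$ such that $\psi'=\psi[y,\xi,U]$ satisfies*
$$\psi'(Ls)\le\tfrac{1+\varepsilon}2|s|^2\quad\text{whenever }B(s,\varepsilon)\subset W,\qquad \psi'\le\psi+2+\|\cdot\|\quad\text{on }X.$$

*Proof.* For a small $\delta_0>0$, put
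$$\delta_k=2^{-k}\delta_0,\qquad\alpha_k=\delta_k^{1/(2n+8)},\qquad\Lambda_k=\delta_k^{1/4},\qquad r_k=\sqrt{2\delta_k/\alpha_k}.$$
The sums of these four sequences tend to $0$ with $\delta_0$. Define
$$a_k=1+\sum_{i<k}\alpha_i,\qquad W_k=\Big\{s:B\Big(s,\sqrt{\delta_0}+2\sum_{i<k}r_i\Big)\subset W\Big\}.$$
We take $\delta_0$ so small that $a_k\le1+\varepsilon$ and $\sqrt{\delta_0}+2\sum_ir_i\le\varepsilon/2$. We construct nonnegative functions $\psi_k\in\operatorname{Conv}(X)$ with
$$\psi_k(Ls)\le\tfrac{a_k}2|s|^2+\delta_k\qquad(s\in W_k). \tag{7.3}$$

If $\delta\le\delta_0/3$ is small enough, Lemma 7.3, with tolerance $\delta_0/3$, $r=M$ and $\mu=\delta$, gives a family $V$ with $\operatorname{tr}V\le\delta_0$ such that $\psi_0:=\psi[0,0,V]\le\psi\,\square\,N_V$ satisfies (7.3).

Given $\psi_k$, let $G=\psi_k\,\square\,\Lambda_k\|\cdot\|$. Let $s_k$ maximize $G(Ls)-\frac{a_{k+1}}2|s|^2$ over $W_k$. The maximum is at least $G(0)\ge0$. On the other hand, (7.3) gives
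$$\psi_k(Ls)-\tfrac{a_{k+1}}2|s|^2<0\qquad(s\in W_k,\ |s|>r_k). \tag{7.4}$$
Since $G\le\psi_k$, we get $|s_k|\le r_k$, so $s_k$ is interior to $W_k$. Any $\xi_k\in\partial G(Ls_k)$ therefore satisfies $L^*\xi_k=a_{k+1}s_k$, and
$$G(Ls_k+Ls)-G(Ls_k)-\langle\xi_k,Ls\rangle\le\tfrac{a_{k+1}}2|s|^2\qquad(s\in W_k-s_k).$$

If $|s|>2r_k$, then by (7.4) this inequality remains true with $\psi_k(Ls_k+Ls)$ as its first term. If $|s|\le2r_k$, then $G(Ls_k+Ls)\le9r_k^2+\delta_k$. By Lemma 7.2, the function $\psi_k[Ls_k,\xi_k,\emptyset]$ thus satisfies the hypothesis of Lemma 7.3 on $W_k-s_k$, with
$$a=a_{k+1},\qquad\text{tolerance }\delta_k/6,\qquad r=2r_k,\qquad\mu=20\delta_k/(\alpha_k\Lambda_k).$$
We obtain a family $U_k$ such that $\psi_{k+1}:=\psi_k[Ls_k,\xi_k,U_k]$ satisfies (7.3) for $k+1$, and
$$\operatorname{tr}U_k\le C_n'\,\alpha_k^{-n/2-2}\Lambda_k^{-2}\delta_k=C_n'\,\delta_k^{1/4}.$$

By (7.1), $\psi_k=\psi[y_k,\zeta_k,V_k]$, where $y_k$ and $\zeta_k$ converge in norm to some $y$ and $\xi$, and $V_k$ increases to a family $U$. For small $\delta_0$ we have $\|y\|,\|\xi\|,\operatorname{tr}U\le\varepsilon/2$. The first conclusion follows from (7.2) and (7.3). At $s=0$ it shows that $(y,\xi)\in\partial\psi$, so $\psi^*(\xi)\le\langle\xi,y\rangle\le1$.

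Finally, append the vector $y$ to $U$. This only decreases $\psi'$, and it gives $N_U(y)\le\frac12$. Hence
$$\psi'(h)\le\psi(h)+\psi^*(\xi)-\langle\xi,h\rangle+\tfrac12\le\psi(h)+2+\|h\|.\qquad∎$$

### 7.3. From conjugates to functions and subdifferentials

The first assertion of the next lemma is a case of [5, Theorem 5.7]. We include the argument because we also need its norm version.

**Lemma 7.5.** *Let $X$ be separable and $g,g_n\in\operatorname{Conv}(X)$, with $g_n\ge0$. If $g^*=\Gamma(w^*)\text{-}\lim g_n^*$, then $g=\Gamma\text{-}\lim g_n$, and $\partial g_n$ converges graphically to $\partial g$ in $\|\cdot\|\times w^*$.*

*If the dual recovery sequences can be taken norm convergent, then $g_n$ Mosco-converges to $g$, and the graphical convergence also holds in norm.*

*Proof.* Apply $g_n(h_n)\ge\langle\xi_n,h_n\rangle-g_n^*(\xi_n)$ to dual recovery sequences. This gives the lower inequality when $h_n\to h$. If $\xi_n$ converges in norm, it also gives the lower inequality when $h_n\rightharpoonup h$.

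Next, $(g_n\,\square\,m\|\cdot\|)(h)=\max_{\xi\in m\mathbb B^*}\{\langle\xi,h\rangle-g_n^*(\xi)\}$. By weak* sequential compactness, the upper limit of this expression is at most $g(h)$. Since $g_n\ge0$, near-minimizers in the inf-convolution are eventually within $(g(h)+1)/m$ of $h$. A diagonal argument gives a recovery sequence.

If $(h,\xi)\in\partial g$, recovery sequences of $h$ and $\xi$ satisfy $g_n(h_n)+g_n^*(\xi_n)-\langle\xi_n,h_n\rangle\to0$. By [4], the norm distance from $(h_n,\xi_n)$ to $\partial g_n$ tends to $0$. Conversely, the two lower inequalities show that limits of points of $\partial g_n$, along any subsequence, lie in $\partial g$. ∎

## 8. Proof of Theorem 5.1

Fix a separable space $X$ and $f\in\operatorname{Conv}(X)$.

### 8.1. States and tests

A *finite form* is a function $Q(h)=\inf\{\frac12|s|^2:Ls=h\}$, where $L$ is a linear map from a finite-dimensional Euclidean space into $X$.

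A *state* is a quadruple $\Sigma=(x,p,U,Q)$, with $Q$ a finite form, such that $\phi:=f[x,p,U]$ satisfies $\phi(h)\le Q(h)$ whenever $Q(h)$ is small enough. In particular $\phi(0)=0$. Hence $(x,p)\in\partial f$ and $\phi^t=\Delta_t\,\square\,N_U$.

Put $g_\Sigma=\max(\phi,Q)$. This function is convex, nonnegative and zero at $0$, so
$$g_\Sigma(\tau h)\ge\phi(\tau_1h)+(\tau/\tau_1-1)\,Q(h)\qquad(1\le\tau_1<\tau). \tag{8.1}$$

For $\tau\ge1$, a state $\Sigma'=(x',p',U',Q')$ is a *$\tau$-successor* of $\Sigma$ if $U'\supset U$ and
$$g_{\Sigma'}(h)\le g_\Sigma(\tau h)\qquad\text{for all }h\in X.$$
Taking $h$ small shows that then $Q'\le\tau^2Q$. A $\tau'$-successor of a $\tau$-successor is a $\tau\tau'$-successor. For a successor we put
$$d(\Sigma,\Sigma')=\|x'-x\|+\|p'-p\|+\operatorname{tr}(U'\setminus U).$$

A *test* is a function $0\le\kappa\in\operatorname{Conv}(X)$ with $\kappa(0)<\infty$ and bounded sublevel sets. We write $S_\kappa(\psi)=\inf_X(\psi+\kappa)$. For a finite form, $S_\kappa(Q)\le\kappa(0)$ and $S_\kappa(\tau^2Q)\le\tau^2S_\kappa(Q)$. For a state,
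$$\limsup_{t\downarrow0}S_\kappa(\phi^t)\le S_\kappa(Q). \tag{8.2}$$

### 8.2. Improving a state

If (8.2) is not sharp at arbitrarily small scales, the state can be improved. It is essential that the number $\eta$ below does not depend on the state.

**Proposition 8.1.** *Let $\kappa$ be a test, $c\in(0,1]$ and $A\ge1$. There is $\eta>0$ with the following property. If a state $\Sigma$ satisfies*
$$\liminf_{t\downarrow0}S_\kappa(\phi^t)<S_\kappa(Q)-c,$$
*then for every $\nu>0$ there are $\beta\in[\eta,1]$ and a $(1+\beta)$-successor $\Sigma'$ with*
$$d(\Sigma,\Sigma')<\nu,\qquad S_\kappa(Q')\le S_\kappa(Q)-A\beta .$$

*Proof.* Set $K=1+\kappa(0)$ and
$$\gamma=\frac{c^2}{16(9K+5A)},\qquad\theta^+=\frac{\gamma}{512K},\qquad\theta_*=\theta^+e^{-8K/\gamma},\qquad\theta^-=\frac{c\,\theta_*}{64K},\qquad\eta=5\theta^- .$$
Note that $\gamma\le c/8$. Let $L:\mathbb R^n\to X$ define $Q$, and let $\bar s$ minimize $\frac12|s|^2+\kappa(Ls)$. Then $|\bar s|^2\le2K$.

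We use three parameters $T\ge1$, $\Lambda>0$ and $t>0$, which are fixed in this order in Claim 4. By hypothesis, $t$ can be taken arbitrarily small and such that $\psi:=\phi^t$ satisfies, at some $\hat h\in X$,
$$\psi(\hat h)+\kappa(\hat h)\le S_\kappa(Q)-c .$$
Put $w=\hat h-L\bar s$ and $\lambda=\frac12|\bar s|^2-\psi(\hat h)$. Then $\|w\|$ is bounded independently of $t$, and
$$|\lambda|\le K,\qquad\kappa(\hat h)-\kappa(L\bar s)\le\lambda-c. \tag{8.3}$$

Define $L'(s,\theta)=Ls+\theta w$. On any prescribed bounded set, $\psi(Ls)\le\frac12|s|^2$ once $t$ is small. Since $L'(s,\theta)=(1-\theta)L\frac{s-\theta\bar s}{1-\theta}+\theta\hat h$, convexity gives
$$\psi(L'(s,\theta))\le\tfrac12|s|^2+\theta|s-\bar s|^2-\theta\lambda\qquad(0\le\theta\le\tfrac12). \tag{8.4}$$
We take $t$ small enough for this to hold when $|s|\le T+1+6\sqrt K/\theta^-$.

Let $G=\psi\,\square\,\Lambda\|\cdot\|$, so that $0\le G\le\psi$. Let $W=B(0,T+1)\times[-\theta^-,\theta^-]$.

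**Claim 1.** *There are $\theta_0\in[\theta^-,\theta^+]$ and $s_0,d_0\in\mathbb R^n$ with*
$$|s_0|\le6\sqrt K,\qquad|d_0|\le4\sqrt K,\qquad4\langle d_0,\bar s\rangle\le c/2-\lambda,$$
*and with the following property. If $y_0=L'(s_0,\theta_0)$ and $\xi_0\in\partial G(y_0)$, then $L^*\xi_0=s_0+4\theta_0d_0$ and*
$$G(y_0+L'z)-G(y_0)-\langle\xi_0,L'z\rangle\le P(z)\qquad(z\in W), \tag{8.5}$$
*where*
$$P(s,\theta)=(\tfrac12+4\theta_0)|s|^2+4\theta\langle d_0,s\rangle+\gamma\theta^2/\theta_0 .$$

Consider the barrier
$$\Psi(s,\theta,r)=\tfrac12|s|^2+\theta\Big(2|s-r\bar s|^2+r\big(\tfrac c2-\lambda\big)-\tfrac c4\Big)+\gamma\theta\log\frac{\theta}{\theta_*},$$
with $0\log0=0$. Let $(s_0,\theta_0,r_0)$ maximize $G(L'(s,\theta))-\Psi(s,\theta,r)$ over
$$|s|\le T+1+6\sqrt K,\qquad0\le\theta\le\tfrac12,\qquad0\le r\le1.$$
Put $d_0=s_0-r_0\bar s$. Evaluation at $(0,\theta_*,0)$ shows that the maximum is at least $c\theta_*/4$.

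We have $|s_0-\bar s|^2\le\frac32|d_0|^2+6K(1-r_0)$. Together with (8.4), this yields
$$\frac{c\theta_*}4\le\theta_0b-\gamma\theta_0\log\frac{\theta_0}{\theta_*},\qquad b:=7K(1-r_0)+\frac c4-\frac{r_0c}2-\frac{|d_0|^2}2 .$$
Observe that $b\le8K-|d_0|^2/2$. Since $-\gamma\theta\log(\theta/\theta_*)\le\gamma\theta_*\le c\theta_*/8$, we get $\theta_0b\ge c\theta_*/8$.

Hence $b>0$. This forces $r_0<1$ and $|d_0|\le4\sqrt K$, and thus $|s_0|\le6\sqrt K$. We also get $\theta_0\ge\theta^-$. Moreover $\gamma\log(\theta_0/\theta_*)\le8K$, so $\theta_0\le\theta^+$.

As $r_0<1$, the right derivative of $\Psi(s_0,\theta_0,\cdot)$ at $r_0$ is nonnegative. This means $4\langle d_0,\bar s\rangle\le c/2-\lambda$.

The point $(s_0,\theta_0)$ is an interior maximizer, so $\xi_0\circ L'$ is the gradient of $\Psi(\cdot,\cdot,r_0)$ there. In particular $L^*\xi_0=s_0+4\theta_0d_0$. For $z=(s,\theta)\in W$, the left side of (8.5) is at most the first-order Taylor remainder of $\Psi(\cdot,\cdot,r_0)$, which equals
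$$\tfrac12|s|^2+2(\theta_0+\theta)|s|^2+4\theta\langle d_0,s\rangle+\gamma\big((\theta_0+\theta)\log(1+\theta/\theta_0)-\theta\big).$$
This is at most $P(s,\theta)$, because $|\theta|\le\theta_0$ and $\log(1+\sigma)\le\sigma$. Claim 1 follows.

The choice of $\theta^+$ also gives
$$\tfrac14|s|^2+256K\theta^2\le P(s,\theta)\le|s|^2+2\gamma\theta^2/\theta^- . \tag{8.6}$$

**Claim 2.** *We have $\inf_z\{P(z)+\kappa(L'z)\}\le S_\kappa(Q)-(K+5A)\theta_0$.*

Take $z=(\bar s,\vartheta)$ with $\vartheta=c\theta_0/(4\gamma)\le1$. By convexity and (8.3),
$$\kappa(L'z)\le\kappa(L\bar s)+\vartheta(\lambda-c).$$
By Claim 1,
$$P(z)\le\tfrac12|\bar s|^2+8K\theta_0+\vartheta(c/2-\lambda)+\gamma\vartheta^2/\theta_0 .$$
The sum of the right sides is $S_\kappa(Q)+8K\theta_0-c^2\theta_0/(16\gamma)$, which proves the claim.

**Claim 3.** *Fix $\xi_0\in\partial G(y_0)$, and put $\psi_1=\psi[y_0,\xi_0,\emptyset]$ and $\tau_1=(1-2\theta_0)^{-1}$. There is $C=C(K,c,A)$ such that*
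$$\psi_1(Ls)\le\psi(\tau_1Ls)+C(1+|s|)\qquad\text{for all }s\in\mathbb R^n .$$

Indeed,
$$y_0+Ls=(1-2\theta_0)\,\tau_1Ls+2\theta_0\,L'\big(\tfrac{s_0}{2\theta_0},\tfrac12\big).$$
By (8.4), the value of $\psi$ at the last point is bounded in terms of $K$ and $\theta^-$. The claim follows from convexity, Lemma 7.2, $G(y_0)\ge0$ and $L^*\xi_0=s_0+4\theta_0d_0$.

**Claim 4.** *The parameters can be chosen so as to produce the required successor.*

First fix $T$ such that
$$C(1+\sigma)+2+\|L\|\sigma\le\tfrac12\theta^-\sigma^2\qquad(\sigma\ge T). \tag{8.7}$$

Equip $\mathbb R^{n+1}$ with the Euclidean norm $\sqrt{2P}$. By (8.6), we can fix $M$ and $\varepsilon\le\min(\theta^-,\nu/2)$, independent of $\Lambda$ and $t$, such that in this norm:

- $\|L'\|\le M$;
- $W$ lies in the ball of radius $M$;
- the ball of radius $2\varepsilon$ lies in $\{(s,\theta):|s|\le1,\ |\theta|\le\theta^-\}$.

Let $\delta$ be given by Proposition 7.4 for $n+1$, $M$ and $\varepsilon$. By (8.4), $G$ is bounded on $y_0+L'W$ independently of $\Lambda$ and $t$. By Lemma 7.2 and (8.5), we can therefore fix $\Lambda$ so large that $\psi_1$, $L'$ and $W$ satisfy the hypothesis of Proposition 7.4.

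We obtain $\psi'=\psi_1[y_1,\xi_1,U_1]$ with $\psi'\le\psi_1+2+\|\cdot\|$ and
$$\psi'(L'z)\le(1+\varepsilon)P(z)\qquad\text{for $z$ near $0$, and for $z=(s,0)$ with $|s|\le T$.} \tag{8.8}$$

Define $Q'(h)=(1+\varepsilon)\inf\{P(z):L'z=h\}$, which is a finite form, and put
$$p'=p+t(\xi_0+\xi_1),\qquad x'=x+t(y_0+y_1)-tR_U(\xi_0+\xi_1),\qquad U'=U\cup U_1 .$$
By Lemma 7.1, $\psi'=(f[x',p',U'])^t$. So (8.8) shows that $\Sigma'=(x',p',U',Q')$ is a state. The vectors $y_0,y_1,\xi_0,\xi_1$ are bounded independently of $t$, so $d(\Sigma,\Sigma')<\nu$ for small $t$.

Put $\beta=5\theta_0$ and $\tau=1+\beta$. Claim 2 and $\varepsilon\le\theta_0$ give $S_\kappa(Q')\le S_\kappa(Q)-A\beta$. Also,
$$(1+\varepsilon)P(s,0)\le\tfrac12(1+\theta_0)(1+8\theta_0)|s|^2\le\tfrac12\tau^2|s|^2,$$
so $Q'\le\tau^2Q$.

After rescaling, it remains to prove $\psi'(h)\le\max(\psi,Q)(\tau h)$ for $h=Ls$ with $Q(h)=\frac12|s|^2$. For $|s|\le T$ this follows from (8.8). For $|s|>T$, Claim 3 and (8.7) give
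$$\psi'(h)\le\psi(\tau_1h)+\theta^-Q(h).$$
We conclude by the rescaled form of (8.1), since $\tau/\tau_1-1=3\theta_0-10\theta_0^2\ge\theta^-$. ∎

### 8.3. Selection of the point

**Proposition 8.2.** *Let $(\kappa_j)_{j\ge1}$ be tests, $(x_0,p_0)\in\partial f$ and $r_0>0$. There are $(x,p)\in\partial f$ with $\|x-x_0\|+\|p-p_0\|<r_0$, a family $U$, and a quadratic form $Q_\infty$ such that*
$$\lim_{t\downarrow0}S_{\kappa_j}(\Delta_t\,\square\,N_U)=S_{\kappa_j}(Q_\infty)\qquad\text{for every }j. \tag{8.9}$$

*Proof.* Put
$$\omega_j=\frac{2^{-j}}{1+\kappa_j(0)},\qquad\Phi(Q)=\sum_j\omega_jS_{\kappa_j}(Q)\in[0,1].$$
Start from $\Sigma_0=(x_0,p_0,\emptyset,\delta_{\{0\}})$. Given $\Sigma_k=(x_k,p_k,U_k,Q_k)$ and $r_k>0$, let
$$I_k=\inf\{\Phi(Q')+\log\tau:\ \Sigma'\text{ is a $\tau$-successor of }\Sigma_k,\ d(\Sigma_k,\Sigma')<r_k\}.$$
Choose an admissible pair $(\Sigma_{k+1},\tau_k)$ with $\Phi(Q_{k+1})+\log\tau_k\le I_k+2^{-k}$, and set
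$$r_{k+1}=\tfrac12\big(r_k-d(\Sigma_k,\Sigma_{k+1})\big).$$

Since $I_k\le\Phi(Q_k)$, the numbers $\Phi(Q_k)$ converge to some $\Phi_\infty$, and $\sum\log\tau_k<\infty$. Thus $I_k\to\Phi_\infty$, and $T_k:=\prod_{i\ge k}\tau_i\to1$.

The choice of radii gives $\sum_{i\ge k}d(\Sigma_i,\Sigma_{i+1})<r_k$. Hence $x_k\to x$ and $p_k\to p$ in norm, and $U=\bigcup U_k$ has finite trace. Put $\phi=f[x,p,U]$. By (7.2),
$$\phi(h)\le g_{\Sigma_k}(T_kh)\qquad\text{for all $h$ and $k$.}$$
Therefore, with $\hat Q_k=T_k^2Q_k$, the quadruple $\hat\Sigma_k=(x,p,U,\hat Q_k)$ is a state. It is a $T_k$-successor of $\Sigma_k$, and $d(\Sigma_k,\hat\Sigma_k)<r_k$. In particular $(x,p)\in\partial f$.

The forms $\hat Q_k$ decrease to a quadratic form $Q_\infty$. By (8.2), $\limsup_tS_{\kappa_j}(\phi^t)\le S_{\kappa_j}(Q_\infty)$ for every $j$. Suppose that, for some $j$ and some $c\in(0,1]$,
$$\liminf_{t\downarrow0}S_{\kappa_j}(\phi^t)<S_{\kappa_j}(Q_\infty)-c .$$
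Then Proposition 8.1 applies to every $\hat\Sigma_k$ with $A=5/\omega_j$, and with the same $\eta$ for all $k$. It gives $\beta\in[\eta,1]$ and a $T_k(1+\beta)$-successor $\Sigma'$ of $\Sigma_k$ with $d(\Sigma_k,\Sigma')<r_k$.

The $j$-th term of $\Phi(Q')$ is smaller than that of $\Phi(\hat Q_k)$ by at least $5\beta$. Each other term grows by a factor of at most $(1+\beta)^2\le1+3\beta$. Hence
$$I_k\le\Phi(\hat Q_k)+3\beta-5\beta+\log T_k+\beta\le T_k^2\Phi(Q_k)+\log T_k-\eta .$$
Letting $k\to\infty$ gives $\Phi_\infty\le\Phi_\infty-\eta$, a contradiction. ∎

### 8.4. Conclusion of the proof

Apply Proposition 8.2 to the tests $m\|\cdot-e\|$, where $m\in\mathbb N$ and $e$ runs over a countable dense subset of $X$. By (8.9), the $m$-Lipschitz functions $\Delta_t\,\square\,N_U\,\square\,m\|\cdot\|$ converge to $Q_\infty\,\square\,m\|\cdot\|$ on a dense set, and hence everywhere. For $t_n\downarrow0$, Theorem 4.1 gives
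$$Q_\infty^*+\delta_{m\mathbb B^*}=\Gamma(w^*)\text{-}\lim\big(\Delta_{t_n}^*+\rho_U+\delta_{m\mathbb B^*}\big)\qquad(m\in\mathbb N).$$
Weak* convergent sequences are bounded, and $\rho_U$ is continuous along them. It follows that
$$\Gamma(w^*)\text{-}\lim\Delta_{t_n}^*=Q_\infty^*-\rho_U=:\chi .$$

Since $\Delta_t^*\ge0$, the function $\chi$ is nonnegative. It is therefore a quadratic form, and in particular convex. It is weak* lower semicontinuous on balls, and hence everywhere by the Krein–Šmulian theorem. Thus $q:=\chi^*$ is a closed quadratic form with $q^*=\chi$. This proves (a), and Lemma 7.5 gives (b) and (c).

If $X^*$ is separable, add the tests $\kappa=m\|\xi\|-\langle\xi,\cdot\rangle+\delta_{m\mathbb B}$, with $m\in\mathbb N$ and $\xi$ in a countable dense subset of $X^*$. For these tests and convex $\psi\ge0$ with $\psi(0)=0$,
$$S_\kappa(\psi)=m\|\xi\|-(\psi^*\,\square\,m\|\cdot\|)(\xi).$$
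So (8.9) and equi-Lipschitz continuity give, for all $m$ and all $\xi\in X^*$,
$$\lim_{t\downarrow0}\big((\Delta_t^*+\rho_U)\,\square\,m\|\cdot\|\big)(\xi)\le Q_\infty^*(\xi).$$
As in Lemma 7.5, a diagonal argument produces norm convergent recovery sequences for $\Delta_{t_n}^*+\rho_U$, and hence for $\Delta_{t_n}^*$. The second part of that lemma completes the proof. ∎

## 9. Proof of Theorem 5.2

Let $\Omega$ be an open ball on which $f$ is Lipschitz. We repeat the construction using only states with $U=\emptyset$ and $x\in\Omega$, and with $d(\Sigma,\Sigma')=\|x'-x\|$.

**Claim 1.** *Proposition 8.1 holds for this class of states.*

For small $t$, the function $\psi$ is continuous on a neighbourhood of the compact set of points $L'(s,\theta)$ used in Claim 1 of that proposition. We may therefore take $G=\psi$, $\psi'=\psi_1$ and $\varepsilon=0$. Then (8.5) gives (8.8) directly, Proposition 7.4 is not needed, and the rest of the proof is unchanged.

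**Claim 2.** *Given such a state, $e\in X$ and $\tau>1$, there are arbitrarily close $\tau$-successors in the class with $Q'(e)<\infty$.*

Choose $r>0$ such that $\phi(Ls)\le\frac12|s|^2$ and $x+Ls+\theta e\in\Omega$ whenever $|s|,|\theta|\le2r$. For $M>0$, let $(s_M,\theta_M)$ maximize
$$\phi(Ls+\theta e)-\tfrac{\tau^2}2|s|^2-M\theta^2$$
over this set. The maximum is nonnegative, so $\theta_M\to0$ as $M\to\infty$. Every cluster point $s$ of $(s_M)$ then satisfies $\frac{\tau^2}2|s|^2\le\phi(Ls)\le\frac12|s|^2$. Hence $s_M\to0$.

For large $M$, take $y=Ls_M+\theta_Me$ and $\xi\in\partial\phi(y)$, and put $\phi'=\phi[y,\xi,\emptyset]$. Then $L^*\xi=\tau^2s_M$, and
$$\phi'(Ls+\theta e)\le\tfrac{\tau^2}2|s|^2+M\theta^2\qquad(|s|,|\theta|\le r).$$
Let $Q'(h)$ be the infimum of the right side over all $(s,\theta)$ with $Ls+\theta e=h$. Then $(x+y,p+\xi,\emptyset,Q')$ is a state, with $Q'\le\tau^2Q$ and $Q'(e)<\infty$. The successor inequality holds at $h=Ls$ when $Q(h)=\frac12|s|^2$ and $|s|\le r$.

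For $|s|>r$, put $\tau_1=\sqrt\tau$ and $\alpha=1-1/\tau_1$. For large $M$, convexity and the continuity of $\phi$ at $0$ give
$$\phi'(Ls)\le\phi(\tau_1Ls)+\alpha\,\phi(y/\alpha)+\tau^2|s_M||s|\le\phi(\tau_1Ls)+\tfrac{\tau_1-1}2|s|^2 .$$
Now (8.1) proves the claim.

Let $(e_k)$ be dense in $X$. Run the construction of Proposition 8.2 from any $x_0\in\Omega$ and $p_0\in\partial f(x_0)$, with $x_0+r_0\mathbb B\subset\Omega$. By Claim 2, applied with $\tau$ close to $1$, the almost optimal state $\Sigma_{k+1}$ can be chosen with $Q_{k+1}(e_k)<\infty$.

The sequence $(p_k)$ is bounded. Let $p$ be the weak* limit of a subsequence. Inequality (7.2) applies along this subsequence, so the rest of Section 8 goes through with $U=\emptyset$. Thus $(x,p)$ is an Alexandrov point.

For every $k$ and all small $t$,
$$\Delta_t(\pm e_k)\le\hat Q_{k+1}(e_k)<\infty .$$
Consequently $e_k\in\operatorname{dom}q$. If $\tilde p\in\partial f(x)$, then $\pm\langle\tilde p-p,e_k\rangle\le t\,\Delta_t(\pm e_k)\to0$ for every $k$, so $\tilde p=p$. Since $f$ is continuous at $x$, it is Gâteaux differentiable there. ∎

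## References

1. A. D. Alexandrov, Almost everywhere existence of the second differential of a convex function and some properties of convex surfaces connected with it, *Leningrad State Univ. Annals, Math. Ser.* 6 (1939), 3–35.
2. H. Attouch, *Variational Convergence for Functions and Operators*, Pitman, 1984.
3. J. M. Borwein and D. Noll, Second order differentiability of convex functions in Banach spaces, *Trans. Amer. Math. Soc.* 342 (1994), 43–81.
4. A. Brøndsted and R. T. Rockafellar, On the subdifferentiability of convex functions, *Proc. Amer. Math. Soc.* 16 (1965), 605–611.
5. R. Correa, P. Pérez-Aros and J. P. Santander, Duality for the Γ-convergence of convex functions, arXiv:2509.21863.
6. C. N. Do, Generalized second-order derivatives of convex functions in reflexive Banach spaces, *Trans. Amer. Math. Soc.* 334 (1992), 281–301.
7. I. Ekeland, On the variational principle, *J. Math. Anal. Appl.* 47 (1974), 324–353.
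8. M. Fabian, P. Habala, P. Hájek, V. Montesinos and V. Zizler, *Banach Space Theory*, Springer, 2011.
9. S. Fitzpatrick and A. S. Lewis, Weak-star convergence of convex sets, *J. Convex Anal.* 13 (2006), 711–719.
10. N. Kato, On the second derivatives of convex functions on Hilbert spaces, *Proc. Amer. Math. Soc.* 106 (1989), 697–705.
11. E. Matoušková and L. Zajíček, Second order differentiability and Lipschitz smooth points of convex functionals, *Czechoslovak Math. J.* 48 (1998), 617–640.
12. F. Mignot, Contrôle dans les inéquations variationnelles elliptiques, *J. Funct. Anal.* 22 (1976), 130–185.
13. U. Mosco, On the continuity of the Young–Fenchel transform, *J. Math. Anal. Appl.* 35 (1971), 518–535.
14. D. Noll, Generalized second fundamental form for Lipschitzian hypersurfaces by way of second epi derivatives, *Canad. Math. Bull.* 35 (1992), 523–536.
15. D. Preiss, Differentiability of Lipschitz functions on Banach spaces, *J. Funct. Anal.* 91 (1990), 312–345.
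16. R. T. Rockafellar, Maximal monotone relations and the second derivatives of nonsmooth functions, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 2 (1985), 167–184.
17. R. T. Rockafellar, Generalized second derivatives of convex functions and saddle functions, *Trans. Amer. Math. Soc.* 322 (1990), 51–77.
18. Z. Wang, Second-order differentiability of convex functions in infinite dimensions, arXiv:2612.00623.
19. R. A. Wijsman, Convergence of sequences of convex sets, cones and functions. II, *Trans. Amer. Math. Soc.* 123 (1966), 32–45.
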